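# Deconfinement in a dual Josephson junction with dynamical fermions and instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monopoles tunneling through a dual Josephson junction form an instanton gas in its $(2+1)$-dimensional layer, and this gas confines electric charges. Fermions in the layer are expected to undo the confinement by inducing a Chern-Simons term. We prove this for a weakly coupled lattice model of the layer. We keep the exact determinant of Wilson fermions, integrate over the gauge field and sum the whole instanton gas. Wilson loops obey a perimeter law, including those that fermion pairs cannot screen. Their correlations decay exponentially, up to an exactly quantized linking phase. External instantons are linearly confined, with a tension bounded below by a multiple of the fermion mass that stays finite as the gauge coupling goes to zero.

## I. Introduction

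This paper takes up the dual Josephson junction with fermions studied by Grigorio, Guimaraes, Rougemont, Wotzasek and Zarro [1]. The junction, introduced by Tetradis [2], is a thin normal layer between two monopole condensates. Tunneling monopoles act in the layer as instantons and confine charges by Polyakov's mechanism [3]. Reference [1] argued that fermions induce a Chern-Simons (CS) term, which liberates the charges and confines the instantons. The fermion determinant was replaced there by an effective electric condensate, the instantons were external, and their potential came from one straight flux tube.

The physical picture goes back to [4–8], where it rests on semiclassical arguments or on an effective CS action. More recently, lattice Maxwell-CS theory has been solved with a bare CS term and without monopoles [9]. The topological phases of Wilson fermions in lattice QED$_3$ have been studied in the weak coupling limit and numerically [10]. Rigorous results on fluxes and anyons with dynamical fermions exist for the gauge group $\mathbb Z_2$ [11]. We know of no nonperturbative proof for a $U(1)$ field whose CS term is generated by fermions, with or without instantons.

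We give one here. Section II defines the model and states the result. Section III extracts the CS term from the determinant with a controlled remainder. Section IV treats the determinant in an arbitrary instanton configuration. Section V integrates over the gauge field and sums the gas.

Several tools are borrowed: Nenciu's magnetic perturbation theory [12], the local cohomology arguments of [13, 14], the Whitney truncation of closed forms [15], and a tree-graph inequality [16]. That instantons in a CS theory must emit charge is also known [5, 7], as are the zero modes of Wilson fermions at a monopole [17]. The new step is a convergent expansion of the full theory.

We use Euclidean lattice units, $\beta=1/e^2$, and the maximum norm for distances.

## II. The instanton gas and a lattice model for the $(2+1)$-dimensional layer

Without fermions, the layer contains a Maxwell field and instantons of fugacity $\eta$. The dual photon acquires a squared mass proportional to $\eta$, and Wilson loops obey an area law [2, 3]. For the Villain action the area law is a theorem [18].

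We work with real forms on a cubic torus of side $L$, with exterior derivative $d$ and adjoint $d^*$. Let $\omega$ be the average of the two translations by $\pm(\frac12,\frac12,\frac12)$. It maps links to plaquettes, and $(\omega a,da)$ is the lattice version of $\int a\wedge da$.

Fix a small $\varepsilon$ and put $r=\lceil4\varepsilon^{-1/2}\rceil$. Let $F^C$ be the lattice Coulomb field with $dF^C=2\pi\delta_0$. Let $f$ be its restriction to the *core* $|x|\le r$.

An instanton configuration $s$ is a neutral set of charges $s_i=\pm1$ at cubes $x_i$ of a box $\Lambda$, at mutual distances of at least $10r$. Choose an integer 2-form $n_s$ in $\Lambda$ with $dn_s=\sum_i s_i\delta_{x_i}$, and set
$$F=da+2\pi n_s,\qquad f_s=\sum_i s_if(\cdot-x_i).$$

The layer contains $N$ Wilson fermions of integer charge $q\ge1$. Their operator $D(a)$ is obtained by inserting link phases $e^{iqa}$ into $N$ copies of
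$$D(p)=\sum_{\alpha=0}^2\left(i\sigma_\alpha\sin p_\alpha+1-\cos p_\alpha\right)-M,\qquad 0<M\le\tfrac12 .$$
The model is
$$Z=\sum_s\eta^{|s|}Z[s],\qquad Z[s]=\int\!\mathcal Da\;e^{-\frac\beta2(F,F)}\det D(a)\prod_p u\!\left(\frac{(F-f_s)_p}{\varepsilon}\right).\tag{1}$$
The integral is over real link fields modulo small and large gauge transformations. It does not depend on the Dirac strings $n_s$, and it is a lattice version of Eq. (14) of [1]. There is no bare CS term and no bare string tension.

The function $u$ imposes a local bound on the field strength, as is common with lattice fermions [13]. It is even, equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and satisfies $|u^{(n)}|\le K^{n+1}(n!)^{10/9}$.

Define
$$k=Nq^2,\qquad m=\frac{k}{2\pi\beta},\qquad m_\psi=-\ln(1-M).$$
Constants $K,c>0$ may change from line to line and are independent of $\varepsilon,\beta,L,\Lambda$. Constants $K'$ may depend on $\varepsilon$, and $K''$ also on $\beta$.

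**Theorem.** *Fix $0<\mu<m_\psi$. Take $\varepsilon$ sufficiently small, then $\beta$ sufficiently large, and let $|\eta|\le1$. Let $W_i=\exp(iq_i\oint_{C_i}a)$, where the $C_i$ are rectangles and the $q_i$ are integers with $|q_i|\le k$. The expectations below converge as $L\to\infty$ and then $\Lambda\uparrow\mathbb Z^3$, and are analytic in $|\eta|<1$. In this limit the following hold.*

*(a) Electric charges are deconfined:*
$$|\langle W_1\rangle|\ge e^{-K\varepsilon|C_1|},\tag{2}$$
*where $|C_1|$ is the perimeter.*

*(b) For disjoint loops at distance $R$ with linking number $\mathrm{lk}$,*
$$\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}=\exp\left(-\frac{2\pi i\,q_1q_2\,\mathrm{lk}}{k}+\mathcal R\right),\qquad|\mathcal R|\le K''|C_1||C_2|\,e^{-mR/2}.\tag{3}$$

*(c) An external instanton pair at $x,y$ is linearly confined:*
$$\big|Z[x,y]/Z[\emptyset]\big|\le e^{-Nq\mu|x_0-y_0|-c|x-y|}.\tag{4}$$

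For $q\ge2$, a probe whose charge is not a multiple of $q$ cannot be screened by pair creation. For such probes, (2) cannot be attributed to string breaking.

## III. Fermions and the induction of the Chern-Simons term in the absence of instantons

### A. A norm for gauge invariant functions

Let $\tau(x)=\varepsilon\tau_1(x/\varepsilon)$. Here $\tau_1$ has compact support, obeys derivative bounds like those of $u$, and equals $x$ for $|x|\le K_1$. Its Fourier transform decays as $\exp(-c|\xi|^{9/10})$. The geometric constant $K_1$ is fixed in Sec. IV B.

Call $a$ *small* if $|da|\le K_1\varepsilon$, so that $\tau(da)=da$. We shall expand functions of a small field in Wilson loops and factors $\tau(da_p)$. Writing the loops as fluxes and Fourier transforming the factors $\tau$ gives a superposition of *monomials*
$$\int dw\;e^{i(S+\rho,\,da)}.$$
The real 2-form $S$ spans the loops, and $\rho$ collects the Fourier variables.

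Each monomial has a root site, a *degree* counting its factors $\tau$, and a *size* $\ell\ge1$. The size satisfies $\|d^*S\|_1\le K\ell$ and $\|S\|_1\le K\ell^K$, and the supports of $S,\rho$ lie within $K\ell$ of the root. The norm of an expansion is
$$\int|dw|\,\exp\Big(c\ell+\deg+2\sum_p|\varepsilon\rho_p|^{7/8}\Big).\tag{5}$$
Sizes and degrees add in products, so the norm is submultiplicative. Each $\tau(da_p)$ has norm at most $K\varepsilon$.

### B. The propagator

Say that a kernel *decays* if it is bounded by $Ke^{-\mu|x_0-y_0|-c|x-y|}$. The free propagator decays. Indeed,
$$\det D(p)=1+B^2+\sin^2p_1+\sin^2p_2-2B\cos p_0,\qquad B=3-M-\cos p_1-\cos p_2,$$
has no zero with $|\mathrm{Im}\,p_0|<m_\psi$ for real $p_1,p_2$.

Let $A$ be any nearest-neighbor operator on $\mathbb Z^3$ whose inverse $G$ decays. Write $a[x,y]$ for the sum of $a$ along the coordinate staircase from $x$ to $y$. Multiplying the kernels of $A$ and $G$ by $e^{iqa[x,y]}$ defines the *dressed* operators $A(a)$ and $G^a$. As in [12],
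$$A(a)G^a=1+E,\qquad E_{xy}=e^{iqa[x,y]}\sum_zA_{xz}G_{zy}\left(e^{iq\Phi_{xzy}}-1\right).\tag{6}$$
Here $\Phi_{xzy}$ is the flux through a strip of at most $K(1+|x-y|)$ plaquettes.

For small $a$, write this flux as a sum of factors $\tau$. The last bracket then has norm at most $e^{K\varepsilon(1+|x-y|)}-1$. After decreasing $c$, the norm of $E$ is therefore $\varepsilon$ times a decaying kernel. A left inverse is obtained in the same way, and
$$A(a)^{-1}=G^a\sum_{n\ge0}(-E)^n.\tag{7}$$
This is a sum over polygons from $x$ to $y$, whose length we take as the size. The norm of $e^{-iqa[x,y]}A(a)^{-1}_{xy}$ decays.

### C. The Chern-Simons term

Let $\Pi_a$ be the Hessian of $\ln\det D(a)$, defined on $\mathbb Z^3$ by its trace formula. By (7), its entries decay exponentially in norm. It is symmetric, and gauge invariance gives $\Pi_a\,d\lambda=0$. We claim that any such kernel has the form
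$$\Pi=\kappa\,\omega^*d+d^*\mathcal Qd,\tag{8}$$
with $\kappa$ constant in space and $\mathcal Q$ exponentially decaying and linear in $\Pi$.

Use the axial gauge centered at $x$, namely $a=H_xda+d(a[x,\cdot])$. Let $x(\cdot)$ denote the lowest corner of a cell. For a 2-form $\psi$, set
$$\Pi'(\psi,a')=\sum_{\text{links }b}a'_b\,\Pi(H_{x(b)}\psi,\delta_b),$$
so that $\Pi(a,a')=\Pi'(da,a')$.

Since $\Pi'(\psi,d\delta_y)$ vanishes for closed $\psi$, it depends only on $d\psi$. Integrating $d\psi$ in the time direction from $y_0$ gives
$$\Pi'(\psi,d\delta_y)=\sum_{\text{cubes }z}P_{zy}(d\psi)_z,$$
with $P$ exponentially decaying. The identity $\Pi'(\delta_p,d1)=0$ shows that $\kappa=-\sum_yP_{zy}$ is independent of $z$.

Next put $a'$ in the axial gauge at $x(p)$:
$$\Pi'(\psi,a')=\sum_p\psi_p\Big[\Pi'(\delta_p,H_{x(p)}da')+\sum_{z,y}(d\delta_p)_zP_{zy}\,a'[x(p),y]\Big].$$
Split $a'[x(p),y]$ into $a'[x(p),x(z)]$, $a'[x(z),y]$ and a flux of $da'$.

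- The first piece gives $\kappa$ times the product of $a'$ with $\psi$ displaced by $(\frac12,\frac12,\frac12)$.
- The second piece vanishes for $\psi=da$.
- The flux, together with the first term in the bracket, defines $\mathcal Q$.

Symmetrizing proves (8). Every operation costs only a power of the distance.

For $\Pi_a$, the constant $\kappa$ does not depend on $a$. To see this, cut off the axial gauge potential smoothly at radius $R$. Its curvature stays $O(\varepsilon)$, so (7) still converges. Evaluating $\kappa$ far away gives the free value. Evaluating it at the origin and letting $R\to\infty$ gives the value for $a$.

The free value is known [19]: for $0<M<2$, each Wilson fermion of unit charge contributes level $\pm1$ to the part of $\Pi_0$ linear in momentum. We orient space so that $\kappa=ik/2\pi$.

Charge conjugation, $\sigma_2D(a)^T\sigma_2=D(-a)$, removes the linear term of $\ln\det D$. Taylor's formula and (8) then give, for small $a$,
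$$\ln\frac{\det D(a)}{\det D(0)}=\frac{ik}{4\pi}(\omega a,da)+V(a),\qquad V=\int_0^1(1-\lambda)\big(\tau(da),\mathcal Q_{\lambda a}\tau(da)\big)\,d\lambda.\tag{9}$$
The norm of $V$ is at most $K\varepsilon^2$ per root.

On the torus the propagator is a sum of images, which adds to $V$ winding loops of size at least $L$. In these terms write $a=a_h+d^*(-\Delta)^{-1}da$, with $a_h$ constant and bounded. A winding current $j$ then has $S=d(-\Delta)^{-1}j$ and $\|d^*S\|_1\le2\|j\|_1$. The resulting powers of $L$ are absorbed by the exponential decay. These terms have total norm $O(e^{-cL})$, and only they depend on $a_h$.

## IV. The fermion determinant in the presence of magnetic instantons

### A. Zero modes

Let $D^C$ be the fermion operator on $\mathbb Z^3$ in the field $\pm F^C$. Apply (6) to the dressed free propagator. The columns of $E$ are small outside a fixed cube. Inverting that part gives decaying kernels $G',G''$ with
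$$D^CG'=1-P_1,\qquad G''D^C=1-P_2.$$
Each $P_i$ is a finite sum of outer products of vectors decaying away from the origin. Hence $D^C$ is Fredholm.

Append to $D^C$ coordinate columns spanning a complement of its range, and coordinate rows forming a basis of the dual of its kernel. The *bordered* operator $A^C$ is invertible. Each added index is attached to the site of its coordinate vector. The relations above persist for $A^C$ with modified $P_i$, and
$$(A^C)^{-1}=G'+G''P_1+P_2(A^C)^{-1}P_1$$
shows that its inverse decays. None of this depends on $\varepsilon$.

The numbers of added rows and columns differ by $\pm Nq$, with opposite signs for opposite instantons. To prove this, consider the current $J_b=\mathrm{tr}[(A^C)^{-1}\partial_{a_b}A^C]$. By gauge covariance its total divergence is $\pm iq$ times that difference.

Near a distant point $x$, the field agrees within radius $|x|/2$ with a weak monopole-free field. Integrating (8) along the straight path to that field gives
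$$J=\pm\frac{ik}{2\pi}\,\omega^*F^C+O(|x|^{-3}),$$
because the $\mathcal Q$ term is $O(|\nabla F^C|+|F^C|^2)$. The flux of $J$ at infinity is thus $\pm ik$, and $k/q=Nq$.

Now border $D$ at every instanton of $s$. A *pairing* $\pi$ is a bijection between added rows and added columns. Let $A^\pi$ be the bordered matrix with these indices identified by $\pi$. Jacobi's formula for complementary minors gives
$$\det D=\sum_\pi\det A^\pi\prod_{i\in\text{border}}(A^\pi)^{-1}_{ii}.\tag{10}$$
The permutation signs are contained in $\det A^\pi$. Invertibility, for every field allowed by $u$, follows from (16) below.

Draw each pair of $\pi$ as a staircase line between its two instantons, which may coincide. At least $Nq$ lines join each instanton to others, and each connected component is neutral.

### B. Spreading the flux

We want to compare each term of (10) with a small monopole-free field. The difficulty is that arbitrarily many lines can pass through one place.

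Let $X$ be a union of components, with total line length $\ell_X$. Call a cube $\square$ of side at least $r$ *heavy* if the lines of $X$ have length at least $|\square|/4r^2$ inside it. Let $\Omega_0(X)$ be the union of the heavy cubes, which contains the lines. Let $\Omega(X)$ be its $5r$-neighborhood. The Vitali covering lemma gives
$$|\Omega(X)|\le K\ell_X/\varepsilon.\tag{11}$$

Starting from the components, merge two sets whenever their regions $\Omega$ are closer than $r$. Call the final sets *clusters*. Since $\Omega$ increases with $X$, every partition with separated regions is coarser than every stage of this process. The result is therefore independent of the order of merging. It follows that summing over $(s,\pi)$ is the same as summing over families of clusters with pairwise separated regions.

**Lemma.** *Suppose some field $F$ is allowed by $u$ for $s$. For each cluster $X$ there are an integer 2-form $n_X$ and a link field $a_X$ such that $F_X=da_X+2\pi n_X$ has exactly the instantons of $X$, all three forms are supported in $\Omega(X)$, and*
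$$|F_X-f_X|\le K\varepsilon.\tag{12}$$

*Proof.* The oriented lines, divided by $Nq$, form a real flow whose divergence is the instanton charge. By the integrality theorem for network flows, there is an integer flow $n_X$ with the same divergence, bounded on each dual link by the number of lines.

Put $f'=2\pi n_X-f_X$. By $\ell^1$–$\ell^\infty$ duality it suffices to prove
$$|(f',\psi)|\le K\varepsilon\|\psi\|_1$$
for every 2-form $\psi$ on $\Omega$ with $d^*\psi=0$ on interior links.

Let $\varrho(x)=r+\mathrm{dist}(x,\Omega_0^c)$. Cover the $2r$-neighborhood of $\Omega_0$ by Whitney cubes $\square$ of side $\varrho/100$, whose tenfold dilates lie in $\Omega$ and have bounded overlap. Take a partition of unity $\theta_\square$ on this neighborhood, supported in $2\square$, with $|\nabla\theta_\square|\le K/\varrho$.

The concentric cube of side $6\varrho$ meets $\Omega_0^c$, so it is not heavy. Also $\|f\|_1\le Kr$, and each instanton has line length at least $r$ in its core. Hence
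$$\sum_\square|f'|\le K\varepsilon|\square|.$$

On $10\square$ write $\psi=d^*\zeta_\square$, where the 3-form $\zeta_\square$ has mean zero. Set $\zeta=\sum\theta_\square\zeta_\square$. The Poincaré inequality gives $\|d^*\zeta\|_1\le K\|\psi\|_1$.

Overlapping potentials differ by constants of size at most $K\varrho$ times the local mean of $|\psi|$. So on the support of $f'$, the quantity $|\psi-d^*\zeta|$ is at most $K$ times that mean. This gives $|(f',\psi-d^*\zeta)|\le K\varepsilon\|\psi\|_1$.

Finally, $df'=d(F-f_s)$ in $\Omega$. Therefore
$$|(f',d^*\zeta)|=|(F-f_s,d^*\zeta)|\le K\varepsilon\|\psi\|_1.\qquad\blacksquare$$

Clusters admitting no such $F_X$ contribute nothing and are discarded. For each remaining cluster, fix one choice depending only on $X$. Shift the integration variable in each term of (10), so that
$$F=da+g,\qquad g=\sum_XF_X.$$
By (12), the new $a$ satisfies $|da|\le K_1\varepsilon$ wherever the integrand is nonzero. This fixes $K_1$.

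### C. A single cluster

Let $X$ contain $\nu$ instantons, and let $A_X$ be the bordered operator on $\mathbb Z^3$ in the field $a_X$. Build an approximate inverse column by column. For a column within $r$ of an instanton, use $(A^C)^{-1}$ dressed with the field of $X$ relative to that Coulomb field. For other columns use the dressed free propagator.

Within distance $r/2$ of the column, the relative curvature is $O(\varepsilon)$ and (6) applies. More distant entries gain a factor $e^{-cr}$. The error is therefore $\varepsilon$ times a decaying kernel, and the same construction works on the left. Thus $A_X^{-1}$ decays uniformly in $X$ and $\varepsilon$, and (7) applies to $A_X(a)$.

Extend $D$ by the identity on the border, and call the result $\hat D$. The scattering matrix
$$T_X=\hat D-\hat DA_X^{-1}\hat D\tag{13}$$
is supported on $\Omega(X)$ and the border. In particular, $A_X^{-1}-D^{-1}$ falls off exponentially away from $\Omega(X)$.

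The ratio $R_X(a)=\det A_X(a)/\det D(a)$ is a finite determinant. The Hessian of its logarithm has the form (8), with $\kappa=0$ because it vanishes at infinity. Hence
$$\ln R_X(a)=\ln R_X(0)+(J_X,a)+V_X(a),\qquad\|V_X\|\le K\varepsilon^2|\Omega|.\tag{14}$$
We root the monomials in $\Omega$, counting their distance from $\Omega$ in their size.

Outside the cores, the approximate inverse gives zero current, so $|J_X|\le K\varepsilon$ there. The current is bounded in the cores and falls off exponentially outside $\Omega$. The $r$-neighborhood of $\Omega$ has volume at most $K|\Omega|$, so
$$\|J_X\|_1\le K\varepsilon|\Omega|+K'\nu.$$

The real parts need a finer estimate. Write
$$\ln|R_X|=\sum_x(\xi_x-\xi_x^{\rm free}),\qquad\xi_x=\tfrac14\mathrm{tr}\big[\ln A_X^\dagger A_X+\ln A_XA_X^\dagger\big]_{xx}.$$
Both spectra lie in a fixed compact subinterval of $(0,\infty)$. The Chebyshev series of the logarithm splits $\xi_x$ into gauge invariant terms $\xi_{x,n}$. Each depends only on the cube of radius $2n$ about $x$, and is $O(e^{-cn})$ together with its first two derivatives.

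If this cube misses the cores, charge conjugation makes $\xi_{x,n}$ even in the field, which is $O(\varepsilon n)$ in axial gauge. Then $\xi_{x,n}$ differs from its free value by $O(\varepsilon^2e^{-cn})$ and has gradient $O(\varepsilon e^{-cn})$. Both vanish if the cube misses $\Omega$. Each gradient is a conserved current in a cube, so it is $d^*$ of a 2-form there, at the cost of a power of $n$. Summing over $x$ and $n$,
$$\big|\ln|R_X(0)|\big|\le K\varepsilon^2|\Omega|+K'\nu,\qquad\mathrm{Re}\,J_X=d^*\mathcal M,\quad\|\mathcal M\|_1\le K\varepsilon|\Omega|+K'\nu.\tag{15}$$
The last bound also holds with the weight $e^{c\,\mathrm{dist}(p,\Omega)}$. We write $(\mathrm{Re}\,J_X,a)=(\mathcal M,\tau(da))$.

Extract from each entry $(A^\pi)^{-1}_{ii}$ its staircase Wilson line. By gauge invariance of (10), these lines and $\mathrm{Im}\,J_X$ add up to a conserved current. Span it by a 2-form, using the axial gauge at one instanton. The part of this form farther than $K'\ell_X$ from $\Omega$ has exponentially small norm, and we expand its contribution in factors $\tau$. The rest is a phase $e^{i(S_X,da)}$ with $\|d^*S_X\|_1\le K\ell_X+K'\nu$.

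By (11), (14) and (15), the factor multiplying this phase has norm at most $K'^\nu e^{K\varepsilon\ell_X}$.

### D. Several clusters

Let $T=\bigoplus_XT_X(a)$. Let $G_{\rm off}$ consist of the entries of $D(a)^{-1}$ between different regions, together with all torus images. The resolvent identity gives
$$\det A^\pi=\det D(a)\prod_XR_X(a)\;\det(1+TG_{\rm off}),$$
$$(A^\pi)^{-1}=\hat D^{-1}-\hat D^{-1}(1+TG_{\rm off})^{-1}T\hat D^{-1}.\tag{16}$$

Each $G_{\rm off}$ crosses a distance of order $r$ or more, and so supplies a factor $e^{-cr}$. By (7) and (13), $\ln\det(1+TG_{\rm off})$ is a sum of closed paths of total norm at most $Ke^{-cr}\sum_X|\Omega(X)|$. Each border entry is a sum of open paths, and its norm decays between its endpoints.

Expand the exponential of the closed paths and the product of the border entries. In each term, join clusters visited by a common path. Call the connected groups *molecules*. The term factorizes over its molecules, and the only constraint between molecules is separation of their regions.

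For a molecule with $\nu$ instantons and lines of total length $\ell_\pi$, the norm is at most
$$K'^\nu\exp\Big(-\mu\sum_{\rm lines}|\Delta x_0|-c\,\ell_\pi\Big).\tag{17}$$
The decay of the border entries has absorbed the losses $e^{K\varepsilon\ell_\pi}$. From now on, the size $\ell$ of a molecule includes $\ell_\pi$, and its $S$ includes the forms $S_X$.

The instantons of a molecule lie on a tree of length at most $K'\ell$, by (11). A fraction of the factor $e^{-c\ell}$ therefore controls the sum over their positions, and another fraction controls the sum over pairings. With one instanton fixed, these sums cost $K'^\nu$.

## V. The sum over the instanton gas, electric charge deconfinement and magnetic instanton confinement

### A. A gas of Fourier modes

Write $u(x/\varepsilon)=1-\chi(x)-\chi(-x)$, with $\chi$ supported in $x\ge\varepsilon/2$. Fourier transforming $e^{-x/\varepsilon^2}\chi(x)$ gives
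$$\chi(x)=\int d\rho\,\hat\chi(\rho)\,e^{(\varepsilon^{-2}+i\rho)x},\qquad\int d\rho\,|\hat\chi(\rho)|\,e^{2|\varepsilon^{-1}+i\varepsilon\rho|^{7/8}}\le Ke^{-1/(4\varepsilon)}.$$
Expand the product of the factors $u$, counting each $\chi$ in the degree. Attach the factors inside a region $\Omega$ to its molecule. They preserve (17), since the shift by $f_s$ costs only $K'^\nu$.

The partition function is now a gas of three kinds of particles:

- monomials of $V$;
- factors $\chi$, on distinct plaquettes outside the regions $\Omega$;
- monomials of molecules, with separated regions.

A particle $y$ has a complex weight $dw(y)$. It contributes the factor
$$\exp\Big[(\sigma_y,da)-\tfrac\beta2(g_y,g_y)+(t_y,g_y)\Big],\qquad\sigma_y=\sigma'_y+\sigma''_y,$$
$$\sigma'_y=iS_y-\beta g_y,\qquad\sigma''_y=t_y+i\rho_y.$$
The 2-form $t_y$ equals $\pm\varepsilon^{-2}$ at the factors $\chi$ and vanishes elsewhere. Write $\Omega_y$ for the excluded region, which is empty for a monomial of $V$ and one plaquette for a single $\chi$.

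The Maxwell term and the CS term of (9) form a complex Gaussian. Its average of $e^{(\sigma,da)}$ is $e^{(\sigma,\Gamma\sigma)/2}$, where
$$\Gamma=\beta^{-1}(d+im\omega)Yd^*,\qquad Y=(-\Delta+m^2\omega^*\omega)^{-1}\ge\tfrac1{13}.\tag{18}$$
Particles thus interact through $\phi(x,y)=-(\sigma_x,\Gamma\sigma_y)$, with $\phi=+\infty$ for excluded pairs.

### B. Stability and convergence

Let $\sigma=v+iv'$ with $v,v'$ real, and put $\mathcal J=d^*v'+m\omega^*v$. Using $(dd^*+m^2\omega\omega^*)Y=1-d^*dY$ and completing a square gives
$$\beta\,\mathrm{Re}(\sigma,\Gamma\sigma)=(v,v)-(dv,Ydv)-(\mathcal J,Y\mathcal J).\tag{19}$$

For an allowed family of particles, $v=t-\beta g$, and $|dv|\ge2\pi\beta-6\varepsilon^{-2}$ at each instanton. Its total exponent $\mathcal E=\frac12(\sigma,\Gamma\sigma)-\frac\beta2(g,g)+(t,g)$ therefore satisfies
$$\mathrm{Re}\,\mathcal E\le\sum_y\Big[\frac{(t_y,t_y)}{2\beta}-\beta\nu_y\Big]-\frac{(\mathcal J,Y\mathcal J)}{2\beta}.\tag{20}$$
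Subtracting the one-particle exponents gives the stability condition
$$\sum_{i<j}\mathrm{Re}\,\phi_{ij}\ge-\sum_iB_i,\qquad B_y=\frac{(t_y,t_y)}{2\beta}-\beta\nu_y-\mathrm{Re}\,\mathcal E_y\ge0.$$

The tree-graph inequality, in the complex form given by Ueltschi [16], states that if this condition holds for all subfamilies, then
$$\Big|\sum_{\text{connected graphs}}\prod_{ij}(e^{-\phi_{ij}}-1)\Big|\le e^{\sum_iB_i}\sum_{\rm trees}\prod_{ij}\big|1-e^{-|\mathrm{Re}\,\phi_{ij}|+i\,\mathrm{Im}\,\phi_{ij}}\big|.\tag{21}$$
Each factor on the right is at most $\min(2,|\phi_{ij}|)$.

We need bounds on $\Gamma$. The symbol of $Y^{-1}$ has modulus at least $c(|p|^2+m^2)$ when one momentum component is shifted by $\pm0.9\,im$. A dyadic decomposition in momentum then gives
$$|\nabla^nY(x)|\le K(1+|x|)^{-1-n}e^{-4m|x|/5},\qquad n=0,1,2.$$
In particular, $|\Gamma(x)|\le K\beta^{-1}(1+|x|)^{-3}e^{-3m|x|/4}$, and so
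$$\sum_x|\Gamma(x)|^{7/8}e^{m|x|/2}\le K\beta^{-7/8}m^{-3/8}\le K\beta^{-1/2}.\tag{22}$$

Let $\|\cdot\|_*$ be the $\ell^1$ norm with weight $e^{m\,\mathrm{dist}/2}$, the distance being measured from the particle. Equation (18) and the identity
$$\beta\Gamma g=g-d^*Ydg-m^2\omega\omega^*Yg+im\omega Yd^*g$$
give
$$\|\Gamma\sigma'\|_*\le K\big(\|d^*S\|_1+\|g\|_1+\beta\nu\big)\le K\ell+(K'+K\beta)\nu.\tag{23}$$
Only the perimeter of a loop enters this bound.

Define
$$h(y)=K_2\varepsilon\|\Gamma\sigma'_y\|_*+\sum_p|\varepsilon\sigma''_{y,p}|^{7/8}+\varepsilon^2|\Omega_y|,$$
$$d\bar w(y)=|dw(y)|\exp\Big[\frac{(t_y,t_y)}{2\beta}-\beta\nu_y+h(y)+\frac m2\,\mathrm{diam}\,y\Big].$$
For a suitable $K_2$ independent of $\varepsilon$, we have
$$\sup_p\int d\bar w(y)\,\big(|\sigma_{y,p}|+\mathbf 1[\sigma_{y,p}\ne0]\big)\le\tfrac14K_2\varepsilon.\tag{24}$$
Indeed, by (11) and (23), the new exponent grows with the size at a rate at most $K\varepsilon+K'm$. The norm (5) absorbs this, as well as the sum over $\sigma''$. The three kinds of particles then contribute as follows.

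- Monomials of $V$ have norm $K\varepsilon^2$ per root, and the extra factor $|\sigma_p|$ costs $K/\varepsilon$. This determines $K_2$.
- Single factors $\chi$ contribute at most $K\varepsilon^{-1}e^{-1/(4\varepsilon)}$.
- Molecules contribute at most $\beta\sum_{\nu\ge2}(K'e^{-\beta/2})^\nu$, by (17).

The last two estimates also bound the weight of particles excluded by a given plaquette by $o(\varepsilon^2)$.

For a nonexcluded pair, use
$$\min(2,|\phi(x,y)|)\le|(\Gamma\sigma'_x,\sigma_y)|+2|(\Gamma\sigma''_x,\sigma_y)|^{7/8}.$$
Equation (24) bounds the integral of the first term by $\frac14K_2\varepsilon\|\Gamma\sigma'_x\|_*$. Equations (22) and (24) bound that of the second by $K\varepsilon\beta^{-1/2}\sum_p|\sigma''_{x,p}|^{7/8}$. Hence, for large $\beta$,
$$\int d\bar w(y)\,\min(2,|\phi(x,y)|)\,e^{m\,\mathrm{dist}(x,y)/2}\le\tfrac12h(x).\tag{25}$$

By induction on depth, the sum over trees rooted at $x$ is at most $e^{h(x)}$. With (21), the Mayer series of $\ln Z$ converges absolutely, with bounds per site uniform in $L$, $\Lambda$ and $|\eta|\le1$. Moreover,
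$$\Big|\frac{\delta\ln Z}{\delta w(x)}\Big|\le\exp\Big[\frac{(t_x,t_x)}{2\beta}-\beta\nu_x+h(x)\Big].\tag{26}$$
Winding terms change $\ln Z$ by $O(e^{-cL})$, so the integral over $a_h$ drops out of ratios as $L\to\infty$.

### C. Magnetic instanton confinement

Set $\eta=0$. Then $Z[x,y]/Z[\emptyset]$ is the integral of $\delta\ln Z/\delta w$ over the molecules containing exactly these two instantons. At least $Nq$ lines join them. Equations (17), (23) and (26) give (4) with a prefactor $K'e^{-\beta}\le1$. This proves (c).

### D. Electric charge deconfinement

A Wilson loop adds the source $\sigma_C=iq_1S_C$, where $S_C$ is the flat surface spanning $C$. Let $j=q_1d^*S_C$. The source contributes the factor $e^{(\sigma_C,\Gamma\sigma_C)/2}$ and multiplies each $dw(y)$ by $e^{-\phi_C(y)}$, where
$$\phi_C(y)=-(\Gamma\sigma_C,\sigma_y)-i\vartheta_C(y).$$
The angle $\vartheta_C\in(-\pi,\pi]$ is the holonomy of the fields $a_X$. It vanishes unless $\Omega_y$ meets $C$.

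A lower bound on $|\langle W\rangle|$ requires convergence of the series for the weights $e^{-\lambda\phi_C}dw$, for $0\le\lambda\le1$. By (19), the only change in (20) is an additional term $-\lambda(\mathcal J,Yj)/\beta$. For one or two rectangles, summing the bound on $Y$ along their sides gives $\|Yj\|_\infty\le K\ln\beta$.

At most $4\sum_y\deg y$ links border the supports of the forms $\sigma''_y$. On each of them use
$$-\tfrac1{13}\mathcal J_b^2+2|\mathcal J_b|\,\|Yj\|_\infty\le13\|Yj\|_\infty^2.$$
On the remaining links, $\sum_b|\mathcal J_b|\le K\sum_y(\|d^*S_y\|_1+\|g_y\|_1)$.

Stability therefore persists if $d\bar w$ is multiplied by
$$\exp\big[K\beta^{-1}(\ln\beta)^2(\deg+\ell+K'\nu)\big].$$
For large $\beta$, the norm (5) and the factor $e^{-\beta\nu}$ absorb this. Thus (24)–(26) continue to hold with this factor included, uniformly in $\lambda$. Dominated convergence of the series gives the infinite volume limits and their analyticity in $\eta$.

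Differentiating in $\lambda$ and using (23), (24) and (26),
$$|\partial_\lambda\ln Z|\le\int d\bar w\,|\phi_C|\le K\varepsilon|C|.$$
The Gaussian factor has modulus $e^{-(j,Yj)/2\beta}\ge e^{-K|C|\ln\beta/\beta}$. This proves (a).

For two loops, interpolate with $\lambda_1$ and $\lambda_2$. The mixed derivative of $\ln Z$ is the Mayer series with one vertex marked by $\phi_{C_1}$ and one by $\phi_{C_2}$. In every tree, the diameters and gaps along the path from $C_1$ to $C_2$ add up to at least $R$. The exponential weights in (23)–(25) therefore yield the factor $e^{-mR/2}$.

The first mark is integrated as above. The second, with its distance weight, is at most $K|C_2|(1+\|\sigma_y\|_1)$. The norm (5) controls this additional factor. So (25) holds, with $h(x)$ on the right, after multiplying $d\bar w$ by $1+(1+\|\sigma_y\|_1)/K''$. The mixed derivative is consequently at most $K''|C_1||C_2|e^{-mR/2}$.

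It remains to evaluate the Gaussian cross term,
$$(\sigma_{C_1},\Gamma\sigma_{C_2})=-\beta^{-1}(j_1,Yj_2)-im\beta^{-1}q_1(S_{C_1},\omega Yj_2).$$
The first term obeys the error bound in (3). In the second, $\omega Y$ is a superposition of translations with total weight $m^{-2}$. Translations shorter than $R-2$ preserve the linking number, and the others have total weight at most $K''e^{-mR/2}$. The leading term is therefore
$$-\frac{i\,q_1q_2\,\mathrm{lk}}{\beta m}=-\frac{2\pi i\,q_1q_2\,\mathrm{lk}}{k}.$$
This proves (b) and completes the proof of the theorem.

## VI. Concluding remarks

In the model (1), the fermions generate a finite correlation length for the gauge field and bind the tunneling events into neutral molecules. The expansion in the tunneling amplitude converges, and the instanton gas does not confine electric charges. Neither the fermion interactions nor the instantons correct the linking phase at large distance.

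The determinant also changes the estimate of the instanton tension. Equation (35) of [1] gives $(e^2k^2/8\pi)\ln(1+M_{\rm UV}^2/m^2)$, which vanishes as $e\to0$ at fixed cutoff $M_{\rm UV}$. Equation (4) gives at least $Nq\mu$ along a lattice axis, for any $\mu<m_\psi$ once $\varepsilon$ and $e$ are small enough. This contribution is the rest energy of the $Nq$ fermions exchanged between the zero modes, which a pure CS action does not contain.

The theorem has definite limits. It concerns weak coupling at fixed lattice spacing, and it uses the field strength bound and the instanton hard core in (1). We have not treated the plain Villain or Wilson gauge action. As in [1], the bulk enters only through the instanton gas. Our estimates of the decay rate and of the tension are lower bounds, and we have not proved matching upper bounds.

## References

[1] L. S. Grigorio, M. S. Guimaraes, R. Rougemont, C. Wotzasek and C. A. D. Zarro, arXiv:1307.1035.

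[2] N. Tetradis, arXiv:hep-ph/9908209.

[3] A. M. Polyakov, Nucl. Phys. B **120**, 429 (1977).

[4] R. D. Pisarski, Phys. Rev. D **34**, 3851 (1986).

[5] I. Affleck, J. Harvey, L. Palla and G. Semenoff, Nucl. Phys. B **328**, 575 (1989).

[6] E. Fradkin and F. A. Schaposnik, Phys. Rev. Lett. **66**, 276 (1991).

[7] K. Lee, Nucl. Phys. B **373**, 735 (1992).

[8] M. C. Diamantini, P. Sodano and C. A. Trugenberger, Phys. Rev. Lett. **71**, 1969 (1993).

[9] Z.-A. Xu and J.-Y. Chen, arXiv:2410.11034; C. Peng *et al.*, arXiv:2407.20225.

[10] S. Bharadwaj *et al.*, arXiv:2603.05616.

[11] L. Goller and M. Porta, arXiv:2501.10065; S. Bachmann, L. Goller and M. Porta, arXiv:2508.21502.

[12] G. Nenciu, J. Math. Phys. **43**, 1273 (2002).

[13] M. Lüscher, Nucl. Phys. B **538**, 515 (1999); **549**, 295 (1999).

[14] A. Kitaev, Ann. Phys. **321**, 2 (2006); A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020).

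[15] S. Schiffer, arXiv:2102.07568.

[16] A. Procacci and S. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017); D. Ueltschi, arXiv:1705.05353. For the summation over trees, see S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).

[17] S. Aoki, H. Fukaya, N. Kan, M. Koshino and Y. Matsuki, arXiv:2304.13954.

[18] M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

[19] A. Coste and M. Lüscher, Nucl. Phys. B **323**, 631 (1989); M. F. L. Golterman, K. Jansen and D. B. Kaplan, Phys. Lett. B **301**, 219 (1993).
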